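\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\fidim}{\operatorname{fidim}}
\newcommand{\fpdim}{\operatorname{fpdim}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\op}{\mathrm{op}}
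\newcommand{\Pfin}{\mathcal{P}^{<\infty}}
\newcommand{\Ifin}{\mathcal{I}^{<\infty}}
\newcommand{\Jf}{J_{\mathrm f}}
\newcommand{\Jm}{J_{\mathrm m}}
\newcommand{\oPi}{\overline{\Pi}}

\begin{document}

\title[Dualizing bimodules and contracted preprojective algebras]{Explicit dualizing bimodules and\\ contracted preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Iyama and Marczinzik proved that a contracted preprojective algebra $A$ of Dynkin type is Cohen-Macaulay in the sense of Auslander and Reiten, and has finitistic dimension $0$ or $2$.

We give a short proof over an arbitrary field. We write down the dualizing bimodule as $D(Af\otimes_{fAf}fA)$ for an explicit idempotent $f$, and read off its properties from one complex of four projective modules and its dual. About preprojective algebras we quote only their selfinjectivity, with the Nakayama permutation, and the first three terms of their bimodule resolution.
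\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a commutative Cohen-Macaulay local ring, tensoring with a canonical module turns the finitely generated modules of finite projective dimension into those of finite injective dimension, and does so by an equivalence \cite{Sh}. Auslander and Reiten \cite{AR2} took this property as a definition for finite dimensional algebras. We write $\Pfin(A)$ and $\Ifin(A)$ for the two categories in question.

\begin{definition}
A bimodule $W$ over a finite dimensional algebra $A$ is \emph{dualizing} if $-\otimes_AW$ and $\Hom_A(W,-)$ restrict to mutually quasi-inverse equivalences between $\Pfin(A)$ and $\Ifin(A)$. If such a bimodule exists, then $A$ is \emph{Cohen-Macaulay}.
\end{definition}

The basic examples are the Iwanaga-Gorenstein algebras, where $W=A$, and the algebras whose two finitistic dimensions vanish, where $W=DA$. Few others are known; see \cite{CIM2,HU} for recent accounts. A large family was found by Chan, Iyama and Marczinzik \cite{CIM} among the \emph{contracted preprojective algebras} of Iyama and Wemyss \cite{IW}, that is, the algebras $e\Pi e$ for an idempotent $e$ of a preprojective algebra $\Pi$. Our aim is a simpler proof of their theorem.

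\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $\Pi$ be a preprojective algebra of Dynkin type over a field, and $e\in\Pi$ a non-zero idempotent. Then $A=e\Pi e$ is Cohen-Macaulay, and $\fidim A\in\{0,2\}$. There is an idempotent $f\in A$ such that $D(Af\otimes_{fAf}fA)$ is a dualizing bimodule.
\end{theorem}

Theorem \ref{main} contains all three parts of \cite[Theorem 4.2]{CIM}, including the description of the dualizing module by mutation and the assertion on dominant dimension.

The proof in \cite{CIM} identifies the projective $\Pi$-modules with the objects of the stable category of a simple surface singularity. It uses Auslander-Reiten duality, matrix factorizations and J\o rgensen's triangulated quotients to construct a one-sided cotilting module. It then determines the endomorphism algebra of this module, and proves Ext-maximality by a different argument on each side.

We start instead from $T=Af\otimes_{fAf}fA$, which is a bimodule from the outset and is symmetric in left and right. In Theorem \ref{general} we show that $DT$ is dualizing as soon as there is a suitable complex of four projective $A$-modules. The complex resolves the non-projective part of $T$ as a right module, and its dual does the same on the left; this gives the extensions and endomorphisms of $T$ in a few lines. For $A=e\Pi e$, we obtain the complex by splicing two projective presentations over $\Pi$. No singularity, triangulated quotient or theory of Ext-maximal modules is needed.

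Several ingredients are due to others. The choice of $f$ through frozen vertices, and the two observations on walks in the proofs of Lemmas \ref{half} and \ref{frozen}, come from \cite[Section 4.1]{CIM}. Our complex is the counterpart of the pair of triangles in \cite[Lemma 3.7]{CIM}. Proposition \ref{criterion} and the self-duality in Lemma \ref{selfdual} are known, and we include their short proofs. The bimodule $Af\otimes_{fAf}fA$ occurs in the work of Fang and Koenig on gendo-symmetric algebras \cite{FK}, and describing a double mutation by a bimodule attached to an idempotent is an idea from the theory of flops \cite{DW}.

\section{Preliminaries}

Algebras are finite dimensional over a field $k$. Modules are finitely generated, and are right modules unless we say otherwise. Paths are composed from left to right, and maps from right to left. We put $D=\Hom_k(-,k)$, and write $X^\vee$ for the dual $\Hom_A(X,A)$ of a left or right module over the algebra $A$ at hand.

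We denote by $\fpdim A$ the supremum of the projective dimensions in $\Pfin(A)$, and by $\fidim A=\fpdim A^{\op}$ that of the injective dimensions in $\Ifin(A)$. If $0\to A\to I^0\to I^1\to\cdots$ is a minimal injective resolution, then $\domdim A$ is the infimum of the $n$ for which $I^n$ is not projective. Given a cotilting module $V\oplus X$ and an exact sequence $0\to Y\to V'\to X\to0$ whose last map is a right $(\add V)$-approximation, the \emph{mutation} $\mu_V^+(V\oplus X)$ is $V\oplus Y$, considered up to additive equivalence.

The following criterion combines results of Miyashita \cite{M}, Auslander and Reiten \cite[Propositions 1.3 and 1.6]{AR2}, and Dugas and Huisgen-Zimmermann \cite[Proposition 7.1]{DH}. We prove it by the count of degrees familiar from commutative algebra.

\begin{proposition}\label{criterion}
Let $T$ be an $A$-bimodule which satisfies the following conditions both as a right and as a left module.
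\begin{enumerate}[\rm(i)]
\item $T$ has finite projective dimension.
\item $\Ext^i(T,T)=0$ for $i>0$, and the action from the other side gives a bijection $A\to\End(T)$.
\item Every simple module embeds in $T$.
\end{enumerate}
Then $DT$ is a dualizing bimodule, and $\fidim A=\pdim T_A$.
\end{proposition}

\begin{proof}
Write $(-)^\dagger=\RHom(-,T)$ on either side. By (i), these functors preserve perfect complexes. By (ii), the evaluation $X\to X^{\dagger\dagger}$ is invertible for $X=A$, and hence for every perfect $X$. So they are mutually inverse dualities between perfect complexes over $A$ and over $A^{\op}$.

Let $X\neq0$ be perfect, with highest non-zero cohomology in degree $n$. Then $H^i(X^\dagger)=0$ for $i<-n$, while $H^{-n}(X^\dagger)=\Hom(H^n(X),T)$ is non-zero by (iii). Thus the lowest cohomological degree of $X^\dagger$ is minus the highest of $X$. The same applies with $X$ and $X^\dagger$ exchanged, so $X$ is concentrated in degree $0$ if and only if $X^\dagger$ is. Therefore the functors $\Hom(-,T)$ are inverse dualities between $\Pfin(A)$ and $\Pfin(A^{\op})$. Composing with $D$ gives the required equivalences, since
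\[D\Hom_A(X,T)\simeq X\otimes_ADT\ \mbox{ and }\ \Hom_{A^{\op}}(DY,T)\simeq\Hom_A(DT,Y).\]

If $X\neq0$ has projective dimension $n<\infty$, then $0\neq\Ext^n_A(X,A)\simeq\Ext^n_{A^{\op}}(T,X^\dagger)$. Hence $\fpdim A\le\pdim{}_AT\le\fpdim A^{\op}$. By symmetry $\fpdim A^{\op}\le\pdim T_A\le\fpdim A$, and all four numbers agree.
\end{proof}

\section{Cohen-Macaulay algebras coming from idempotents}

In this section we give a condition on an idempotent which produces a bimodule as in Proposition \ref{criterion}. Let $A$ be a basic algebra, $f\in A$ an idempotent and $m:=1-f$.

\begin{definition}\label{admissible}
For a complex
\[C=(mA\xrightarrow{\alpha}F'\xrightarrow{\beta}F\xrightarrow{\gamma}mA)\ \mbox{ with }\ F,F'\in\add fA,\]
consider the following conditions.
\begin{enumerate}[\rm(a)]
\item The sequence $0\to mA\to F'\to F$ is exact.
\item The sequence $F'f\to Ff\to mAf\to0$ is exact.
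\item Every simple module embeds in $A\oplus\Cok\beta$.
\end{enumerate}
The dual $C^\vee=(Am\to F^\vee\to F'^\vee\to Am)$ is a complex of the same shape over $A^{\op}$. We call $C$ \emph{admissible} if both $C$ and $C^\vee$ satisfy (a)--(c).
\end{definition}

\begin{theorem}\label{general}
Suppose that an admissible complex exists, and put $T:=Af\otimes_{fAf}fA$.
\begin{enumerate}[\rm(1)]
\item $DT$ is a dualizing bimodule. As a right module, it is $\mu^{+2}_{D(Af)}(DA)$.
\item We have $\fidim A=0$ if $m=0$, and $\fidim A=2$ if $m\neq0$.
\item If $m\neq0$ and $fA\simeq D(Af)$, then $\domdim A=2$.
\end{enumerate}
\end{theorem}

The rest of the section is devoted to the proof. The hypothesis is left-right symmetric, so each of the next two lemmas also holds for left modules. Let $\pi:T\to A$ be the multiplication map. It restricts to bijections $fT\to fA$ and $Tf\to Af$. In particular $T=fT\oplus mT\simeq fA\oplus mT$ as a right module.

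\begin{lemma}\label{resolution}
There is an exact sequence
\begin{equation}\label{res}
0\to mA\xrightarrow{\alpha}F'\xrightarrow{\beta}F\xrightarrow{q}mT\to0\ \mbox{ with }\ \pi q=\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Applying the right exact functor $-\otimes_{fAf}fA$ to (b), we get an exact sequence $F'\otimes_AT\to F\otimes_AT\to mT\to0$. For $X\in\add fA$, the map $X\otimes\pi$ identifies $X\otimes_AT$ naturally with $X$. Together with (a), this gives the claim.
\end{proof}

\begin{lemma}\label{rigid}
We have $\Ext^i_A(T,T)=0$ for $i>0$, and left multiplication $\lambda:A\to\End_A(T)$ is bijective.
\end{lemma}

\begin{proof}
We have $\Hom_A(C,T)\simeq T\otimes_AC^\vee=Af\otimes_{fAf}fC^\vee$. So condition (b) for $C^\vee$ shows that
\[\Hom_A(F,T)\to\Hom_A(F',T)\to\Hom_A(mA,T)\to0\]
is exact. By \eqref{res}, this is the first assertion.

The map $\Hom_A(X,\pi)$ is bijective for $X\in\add fA$. It is therefore bijective for $X=T$, which has a presentation by such modules. The composite $\Hom_A(T,\pi)\circ\lambda$ sends $a$ to $a\pi(-)$, so it is $\pi^\vee:A^\vee\to T^\vee$, and it suffices to show that this map is bijective. On the summand $fT\simeq fA$ this is clear. On the summand $mT$, the map $q^\vee$ identifies $(mT)^\vee$ with $\Ker\beta^\vee$, and $q^\vee\pi^\vee=\gamma^\vee$ maps $Am$ bijectively onto $\Ker\beta^\vee$ by condition (a) for $C^\vee$.
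\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(1) Lemmas \ref{resolution} and \ref{rigid} give conditions (i) and (ii) of Proposition \ref{criterion}. Condition (iii) follows from (c), because $\Cok\beta\simeq mT$ and $A$ embeds in $fA\oplus F'\in\add T$. Hence $DT$ is dualizing.

Put $V:=D(Af)$. Then $DA=V\oplus D(Am)$ and $DT\simeq V\oplus D(Tm)$ as right modules. Applying $D$ to the left-hand version of \eqref{res} gives an exact sequence
\[0\to D(Tm)\to D(F'^\vee)\to D(F^\vee)\to D(Am)\to0\]
with middle terms in $\add V$. The functor $\Hom_A(V,-)$ sends its last three terms to the exact sequence (b). So it consists of two successive right $(\add V)$-approximations, and $DT=\mu_V^{+2}(DA)$.

(2) We have $\fidim A=\pdim T_A$ by Proposition \ref{criterion}. If $m=0$, then $T\simeq A$. If $m\neq0$, then $mA\notin\add fA$ since $A$ is basic. Hence $\alpha$ does not split, and $\pdim T_A=2$.

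(3) The modules $fA$, $F'$ and $F$ are now projective-injective, so (a) gives $\domdim A\ge2$. Choose a simple module $S$ with $Sf=0$. It does not embed in $fA\simeq D(Af)$, hence neither in $F$ nor in $A$. By (c) it embeds in $mT$, and \eqref{res} gives $\Ext^2_A(S,mA)\simeq\Hom_A(S,mT)\neq0$. Thus $S$ embeds in the term $I^2$ of the minimal injective resolution of $A$, and $I^2$ is not projective.
\end{proof}

\section{Dualizing bimodules of contracted preprojective algebras}

\subsection{Main result}

Let $\Delta$ be a disjoint union of Dynkin diagrams of types $A$, $D$, $E$, with vertex set $\Delta_0$. Replace each edge by two opposite arrows $a,a^*$, with $a^{**}=a$, to obtain a quiver $\overline Q$, and choose signs $\epsilon(a)=-\epsilon(a^*)\in\{\pm1\}$. We write $s(a)$ and $t(a)$ for the source and the target of $a$. The \emph{preprojective algebra} of $\Delta$ is
\[\Pi:=k\overline Q\Big/\Big\langle\sum_a\epsilon(a)aa^*\Big\rangle.\]
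We use two standard facts, in which $\otimes=\otimes_k$.

\begin{enumerate}[\rm(P1)]
\item \cite{BBK,G} The algebra $\Pi$ is finite dimensional, and there is an involution $\iota$ of $\Delta_0$, preserving each component, such that $D(\Pi e_i)\simeq e_{\iota(i)}\Pi$ and $D(e_i\Pi)\simeq\Pi e_{\iota(i)}$. It is the non-trivial symmetry in types $A_n$ with $n\ge2$, $D_n$ with $n$ odd and $E_6$, and the identity in the other types.
\item \cite[Lemma 8.1.1]{GLS} Multiplication extends the complex of bimodules
\[R=\Big(\bigoplus_{i}\Pi e_i\otimes e_i\Pi\xrightarrow{d_2}\bigoplus_a\Pi e_{s(a)}\otimes e_{t(a)}\Pi\xrightarrow{d_1}\bigoplus_i\Pi e_i\otimes e_i\Pi\Big)\]
to an exact sequence $R_2\to R_1\to R_0\to\Pi\to0$, where
\begin{align*}
d_2((x\otimes y)_i)&=\sum_{s(a)=i}\epsilon(a)\big((x\otimes a^*y)_a+(xa\otimes y)_{a^*}\big),\\
d_1((x\otimes y)_a)&=xa\otimes y-x\otimes ay.
\end{align*}
\end{enumerate}

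Every idempotent of $\Pi$ is conjugate to a sum of vertex idempotents. So we fix a non-empty subset $J\subset\Delta_0$, and put $e:=\sum_{i\in J}e_i$ and $A:=e\Pi e$.

\begin{definition}\cite[Definition 4.1]{CIM}\label{def frozen}
A vertex $i\in J$ is \emph{frozen} if some walk $i=i_0,i_1,\ldots,i_\ell$ in $\Delta$, with $\ell\ge0$, ends in $\iota(J)$ and satisfies $i_1,\ldots,i_\ell\notin J$. The other vertices of $J$ are \emph{mutable}. We write $\Jf$ and $\Jm$ for the sets of frozen and of mutable vertices, and put $f:=\sum_{i\in\Jf}e_i$ and $m:=e-f$.
\end{definition}

\begin{theorem}\label{main}
With this notation, the following hold over any field.
\begin{enumerate}[\rm(1)]
\item $A$ is Cohen-Macaulay with dualizing bimodule $D(Af\otimes_{fAf}fA)$. As a right module, this is $\mu^{+2}_{D(Af)}(DA)$.
\item We have $\fidim A=0$ if $J=\Jf$, and $\fidim A=2$ if $J\neq\Jf$.
\item $A$ is selfinjective if $\iota(J)=J$, and $\domdim A=2$ if $\iota(J)\neq J$ and $\iota(\Jf)=\Jf$.
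\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

We have to find an admissible complex. Its symmetry comes from the self-duality of $R$, which also underlies the Ext-symmetry of preprojective algebras \cite{CB,GLS}.

\begin{lemma}\label{selfdual}
For each $\Pi$-module $N$, there is a complex $P_2\to P_1\to P_0$ of projective $\Pi$-modules, with radical differentials, which gives exact sequences
\[P_2\to P_1\to P_0\to N\to0\ \mbox{ and }\ P_0^\vee\to P_1^\vee\to P_2^\vee\to DN\to0.\]
\end{lemma}

\begin{proof}
The terms of the sequence in (P2) are projective on either side. Hence $N\otimes_\Pi R$ and $R\otimes_\Pi DN$ begin projective resolutions of $N$ and $DN$. These two complexes are dual to each other. Indeed, identify $\Pi e_j\otimes e_iDN$ with $(Ne_i\otimes e_j\Pi)^\vee$ by letting $z\otimes\phi$ send $x\otimes y$ to $\phi(x)zy$. In the middle term, this matches the summand indexed by $a$ with the dual of the summand indexed by $a^*$; multiply this identification by $\epsilon(a)$. The formulas in (P2) then give $d_1^\vee=d_2$ and $d_2^\vee=-d_1$. Now remove a maximal contractible direct summand from $N\otimes_\Pi R$.
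\end{proof}

The algebra $\oPi:=\Pi/\Pi f\Pi$ is the preprojective algebra of $\Delta\setminus\Jf$, so (P1) applies to it as well. Let $\sigma$ be its involution and put $m':=\sum_{i\in\Jm}e_{\sigma(i)}$. Then
\begin{equation}\label{swap}
D(m\oPi)\simeq\oPi m'\ \mbox{ and }\ D(m'\oPi)\simeq\oPi m.
\end{equation}

\begin{lemma}\label{half}
Let $(u,v)$ be $(m,m')$ or $(m',m)$. There is a complex $v\Pi\to G\to u\Pi$ with $G\in\add f\Pi$ which induces exact sequences
\begin{align*}
&0\to v\Pi e\to Ge\to u\Pi e\to u\oPi e\to0,\\
&0\to e\Pi u\to eG^\vee\to e\Pi v\to e\oPi v\to0.
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{selfdual} to $N=u\oPi$. As the differentials are radical, $P_0$ and $P_2^\vee$ are projective covers of $N$ and of $DN\simeq\oPi v$. Thus $P_0\simeq u\Pi$ and $P_2\simeq v\Pi$. Likewise $G:=P_1$ is a projective cover of $\Ker(u\Pi\to N)=u\Pi f\Pi$, so it lies in $\add f\Pi$.

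It remains to prove exactness at the left ends. The kernels of $P_2\to P_1$ and $P_0^\vee\to P_1^\vee$ are $(DN)^\vee$ and $N^\vee$, so we need
\[\Hom_{\Pi^{\op}}(DN,\Pi e)=0=\Hom_\Pi(N,e\Pi).\]
By (P1), the socles of $\Pi e$ and $e\Pi$ are supported on $\iota(J)$. On the other hand, $N$ and $DN$ are supported on components of $\Delta\setminus\Jf$ which meet $J$. No such component meets $\iota(J)$: otherwise it would contain a walk from $J$ to $\iota(J)$, and the last vertex of $J$ on that walk would be frozen.
\end{proof}

\begin{lemma}\label{frozen}
The simple right and left $A$-modules at a frozen vertex $i$ embed in $A$.
\end{lemma}

\begin{proof}
Take a shortest walk as in Definition \ref{def frozen}, ending at $\iota(j)$ with $j\in J$, and let $p$ be the corresponding path in $\overline Q$. It has no subpath of the form $aa^*$, whereas every term of the defining relation has this form. So taking the coefficient of $p$ is a well-defined non-zero linear form
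\[\phi\in D(e\Pi e_{\iota(j)})\simeq e_j\Pi e=e_jA.\]
We have $\phi e_i=\phi$. Also $\phi\cdot\rad A=0$, since no initial segment of $p$ of positive length ends in $J$. Hence $k\phi$ is the simple right module at $i$. For left modules, use the reversed path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m'\Pi\xrightarrow{b}G\xrightarrow{c}m\Pi$ and $m\Pi\xrightarrow{b'}G'\xrightarrow{c'}m'\Pi$ be the two complexes of Lemma \ref{half}. Splice them to get
\[E:=(m\Pi\xrightarrow{b'}G'\xrightarrow{bc'}G\xrightarrow{c}m\Pi),\]
and put $C:=Ee$. The terms of $E$ lie in $\add e\Pi$, so $C$ has the shape required in Definition \ref{admissible}, and its dual over $A$ is $C^\vee\simeq eE^\vee$. By Lemma \ref{half}, the homology modules, in the direction of the arrows, are
\[0,\ 0,\ m'\oPi e,\ m\oPi e\ \mbox{ for }C,\qquad 0,\ 0,\ e\oPi m',\ e\oPi m\ \mbox{ for }C^\vee.\]
Since $f$ annihilates $\oPi$, both complexes satisfy (a) and (b).

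For (c), the frozen vertices are covered by Lemma \ref{frozen}. By \eqref{swap}, the socles of $m'\oPi$ and $\oPi m'$ contain the simple modules at all mutable vertices. The same is then true of the $A$-modules $m'\oPi e\subset\Cok\beta$ and $e\oPi m'\subset\Cok\beta^\vee$. So $C$ is admissible, and Theorem \ref{general} gives (1) and (2).

If $\iota(J)=J$, then $e\Pi\simeq D(\Pi e)$ by (P1), and multiplying by $e$ gives $A\simeq DA$. In the same way, $\iota(\Jf)=\Jf$ gives $fA\simeq D(Af)$. If moreover $\iota(J)\neq J$, then $m\neq0$, and (3) follows from Theorem \ref{general}(3).
\end{proof}

We close with an example in which the splicing takes place at a vertex outside $J$.

\begin{example}
Let $\Delta=A_6$ and $J=\{1,3,4\}$. Then $\Jf=\{3,4\}$, $m=e_1$ and $m'=e_2$. The complexes of Lemma \ref{half} are $e_2\Pi\to e_3\Pi\to e_1\Pi$ and $e_1\Pi\to e_3\Pi\to e_2\Pi$, where each map is left multiplication by a shortest path. Hence
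\[C=(e_1A\to e_3A\xrightarrow{x\cdot}e_3A\to e_1A),\]
where $x$ is the path $3\to2\to3$, and $T\simeq e_3A\oplus e_4A\oplus e_3A/xA$ as a right module. Here $\fidim A=\domdim A=2$.
\end{example}

\begin{thebibliography}{CIM2}

\bibitem[AR]{AR2} Auslander, M.; Reiten, I.: {\it Cohen-Macaulay and Gorenstein Artin algebras.} Progr. Math. 95, Birkh\"auser, Basel, 1991, 221--245.

\bibitem[BBK]{BBK} Brenner, S.; Butler, M. C. R.; King, A. D.: {\it Periodic algebras which are almost Koszul.} Algebr. Represent. Theory 5 (2002), 331--367.

\bibitem[CIM1]{CIM} Chan, A.; Iyama, O.; Marczinzik, R.: {\it Auslander-Reiten's Cohen-Macaulay algebras and contracted preprojective algebras.} arXiv:2409.05603.

\bibitem[CIM2]{CIM2} Chan, A.; Iyama, O.; Marczinzik, R.: {\it Preprojective algebras and generalisations: A short survey.} arXiv:2606.25694.

\bibitem[CB]{CB} Crawley-Boevey, W.: {\it On the exceptional fibres of Kleinian singularities.} Amer. J. Math. 122 (2000), 1027--1037.

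\bibitem[DW]{DW} Donovan, W.; Wemyss, M.: {\it Twists and braids for general 3-fold flops.} J. Eur. Math. Soc. 21 (2019), 1641--1701.

\bibitem[DH]{DH} Dugas, A.; Huisgen-Zimmermann, B.: {\it Strongly tilting truncated path algebras.} Manuscripta Math. 134 (2011), 225--257.

\bibitem[FK]{FK} Fang, M.; Koenig, S.: {\it Gendo-symmetric algebras, canonical comultiplication, bar cocomplex and dominant dimension.} Trans. Amer. Math. Soc. 368 (2016), 5037--5055.

\bibitem[GLS]{GLS} Geiss, C.; Leclerc, B.; Schr\"oer, J.: {\it Semicanonical bases and preprojective algebras II: A multiplication formula.} Compos. Math. 143 (2007), 1313--1334.

\bibitem[G]{G} Grant, J.: {\it The Nakayama automorphism of a self-injective preprojective algebra.} Bull. Lond. Math. Soc. 52 (2020), 137--152.

\bibitem[HU]{HU} Honma, T.; Usui, S.: {\it Cohen-Macaulay truncated path and Nakayama algebras.} arXiv:2610.15386.

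\bibitem[IW]{IW} Iyama, O.; Wemyss, M.: {\it Tits cone intersections and applications.} Preprint.

\bibitem[M]{M} Miyashita, Y.: {\it Tilting modules of finite projective dimension.} Math. Z. 193 (1986), 113--146.

\bibitem[Sh]{Sh} Sharp, R. Y.: {\it Finitely generated modules of finite injective dimension over certain Cohen-Macaulay rings.} Proc. London Math. Soc. (3) 25 (1972), 303--328.

\end{thebibliography}
\end{document}
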